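# Global Hölder solvability with interior Morrey data on arbitrary space-time domains: the exact exponents and the exact geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara recently proved global Hölder solvability for divergence-form parabolic equations with interior Morrey data. His theorem concerns cylinders, requires the data to stay within bounded distance of the boundary, and loses Hölder exponent. We treat an arbitrary open subset of $\mathbb R^{n+1}$, with no restriction on the support of the data. We prove that data of Morrey exponent $\beta\in(0,1)$ have $C^\beta$ solutions (nonnegative for nonnegative data) if and only if $\beta$ is strictly smaller than the Hölder exponent $\alpha_*$ of the homogeneous problem. We also prove that $\alpha_*>0$ if and only if the complement satisfies a time-backward Hausdorff content condition. As a consequence, the time-backward capacity density condition is equivalent to this content condition.

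## 1. Introduction

### 1.1 Setting

Let $n\ge1$. For $X=(x,t_X)$ and $Y=(y,t_Y)$ in $\mathbb R^{n+1}$ put
$$d(X,Y)=\max\{|x-y|,|t_X-t_Y|^{1/2}\},\qquad P(X,r)=\{d(\cdot,X)<r\},\qquad Q(X,r)=P(X,r)\cap\{t<t_X\}.$$
We call $P(X,r)$ a ball, and write $[u]_\beta$ for the $\beta$-Hölder seminorm with respect to $d$. Let
$$\mathcal H=\partial_t-\operatorname{div}(A\nabla),\qquad A\xi\cdot\xi\ge|\xi|^2,\qquad |A\xi|\le L|\xi|,$$
where $A$ is real and measurable on $\mathbb R^{n+1}$, and not necessarily symmetric. Let $W(U)$ be the space of continuous functions on $U$ with $\nabla u\in L^2_{\rm loc}(U)$. Equations hold in distributions. A *solution* or *subsolution* is a function in $W(U)$ with $\mathcal Hu=0$ or $\mathcal Hu\le0$, respectively.

Let $\Omega\subset\mathbb R^{n+1}$ be nonempty and open. Call $Z\in\partial\Omega$ a *top point* if $\Omega\cap P(Z,r)=Q(Z,r)$ for some $r>0$. The other boundary points form a closed set $\Sigma$, the *essential boundary*. We assume $\Sigma\ne\emptyset$, which excludes only $\mathbb R^{n+1}$ and the half-spaces $\{t<T\}$. Put $\delta=d(\cdot,\Sigma)$. In a cylinder $D\times(0,T)$ this is $\min\{\operatorname{dist}(x,\partial D),\sqrt t\}$.

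For a locally finite signed measure $\nu$ and a vector field $F$ on $\Omega$, define
$$\|\nu\|_\beta=\sup r^{-n-\beta}|\nu|(Q(X,r)),\qquad \|F\|_\beta=\sup r^{-n/2-\beta}\|F\|_{L^2(Q(X,r))}.$$
The suprema run over the *admissible* cylinders, those with $X\in\Omega$ and $r<\delta(X)/4$. Scalar functions $f$ are identified with $f\,dX$. Put $R_\nu=\sup_{\operatorname{supp}\nu}\delta$.

### 1.2 Previous results

Hara [H2, Theorem 1.1] considers $\Omega=D\times(0,T)$, where $n\ge2$ and $D$ satisfies the capacity density condition (CDC). He assumes $0<\beta\le1$, $\|\nu\|_\beta<\infty$ and $R_\nu<\infty$. Using the barrier of [H1], he solves $\mathcal Hu=\nu$, $u|_\Sigma=0$, with
$$|u|\le C\|\nu\|_\beta R_\nu^{\beta-\alpha}\min\{\delta,R_\nu\}^{\alpha},\qquad [u]_{\alpha'}\le C\|\nu\|_\beta R_\nu^{\beta-\alpha'}\tag{1.1}$$
for some $0<\alpha'\le\alpha<\beta$. He also treats divergence data and nonzero boundary values. For cylinders, he shows that the first estimate, uniformly in $T$, forces the CDC.

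For non-cylindrical sets, the closest results give sufficient conditions for small exponents.

- Cho, Dong and Kim [CDK] treat bounded domains with an exterior *measure* density condition, and data in weighted $L^p$ classes. They also allow lower-order terms, which we do not consider.
- Hidalgo-Palencia, Hutcheson and Kasel [HHK], building on [MP], solve $\mathcal Hu=0$ with $C^\beta$ boundary values for small $\beta$. They assume a time-backward capacity density condition. They show that it follows from a time-backward Hausdorff content condition, which they describe as slightly stronger. By analogy with the elliptic results [Ai, CHMPZ], they expect the capacity condition to be close to optimal.

### 1.3 New results

A function *vanishes* on a part of $\Sigma$ if it tends to zero at each point of that part. For $0<\alpha\le1$, consider the following properties, each required with some constant $K$.

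**(B$_\alpha$)** For all $X\in\mathbb R^{n+1}$ and $R>0$, every subsolution $0\le v\le1$ in $\Omega\cap Q(X,R)$ that vanishes on $\Sigma\cap Q(X,R)$ satisfies $v\le K(\delta/R)^\alpha$ in $\Omega\cap Q(X,R/2)$.

**(I$_\alpha$)** For all $X\in\Omega$ and $0<r\le R\le\delta(X)$, every bounded solution $h$ in $Q(X,R)$ satisfies $\operatorname{osc}_{Q(X,r)}h\le K(r/R)^\alpha\operatorname{osc}_{Q(X,R)}h$.

Both properties persist when $\alpha$ decreases. Let $\alpha_*=\alpha_*(A,\Omega)$ be the supremum of the $\alpha\in(0,1]$ for which both hold, with $\alpha_*=0$ if there are none.

**Theorem 1 (the exponents).** *For $0<\beta<1$ the following are equivalent.*

*(a) $\beta<\alpha_*$.*

*(b) Whenever $\|\nu\|_\beta+\|F\|_\beta+[g]_\beta<\infty$, where $g:\Sigma\to\mathbb R$, there is exactly one $u\in W(\Omega)\cap C(\overline\Omega)$ with $[u]_\beta<\infty$ and*
$$\mathcal Hu=\nu+\operatorname{div}F\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Sigma.$$
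*It satisfies*
$$[u]_\beta\le C\big(\|\nu\|_\beta+\|F\|_\beta+[g]_\beta\big).$$
*If $F=0$ and $g=0$, then $|u|\le C\|\nu\|_\beta\min\{\delta,R_\nu\}^\beta$, where $R_\nu=\infty$ is allowed. If in addition $\nu\ge0$, then $u\ge0$ and $[u]_\beta\ge c\|\nu\|_\beta$.*

*(c) For each $0\le f\in L^1_{\rm loc}(\Omega)$ with $\|f\|_\beta<\infty$, there is some $0\le u\in W(\Omega)\cap C(\overline\Omega)$ with $\mathcal Hu=f$, $u|_\Sigma=0$ and $[u]_\beta<\infty$.*

The constants in (b) depend only on $n,L,\beta$ and on a pair $(\alpha,K)$, $\alpha>\beta$, for which (B$_\alpha$) and (I$_\alpha$) hold. No estimate is assumed in (c). For bounded $\Omega$, the sign of $u$ in (c) is automatic.

To state the geometric result, let
$$\Lambda^s(E)=\inf\Big\{\sum r_i^s:E\subset\bigcup P(X_i,r_i)\Big\},\qquad \operatorname{Cap}(E)=\sup\{\mu(E):\mu\ge0,\ \operatorname{supp}\mu\subset E,\ \Gamma\mu\le1\},$$
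where $\Gamma$ is the fundamental solution of $\mathcal H$. We use the two time-backward conditions in the following form, imposed for all $Z=(z,t_Z)\in\Sigma$ and all $r>0$, with fixed $\gamma,a,b\in(0,1)$.

**(T$_\varepsilon$)** $\quad\Lambda^{n+\varepsilon}(Q(Z,r)\setminus\Omega)\ge\gamma r^{n+\varepsilon}$.

**(Cap)** $\quad\operatorname{Cap}\big((\overline{B(z,r)}\times[t_Z-r^2,t_Z-a^2r^2])\setminus\Omega\big)\ge br^n$.

**Theorem 2 (the geometry).** *The following are equivalent.*

*(i) (T$_\varepsilon$) holds for some $\varepsilon>0$.*

*(ii) (Cap) holds.*

*(iii) $\alpha_*>0$.*

*(iv) There are $0<\alpha\le\beta\le1$ and $C$ such that, for each nonzero $\nu\ge0$ with $\|\nu\|_\beta<\infty$ and $R_\nu<\infty$, some $u\in W(\Omega)$ satisfies $\mathcal Hu=\nu$ and $0\le u\le C\|\nu\|_\beta R_\nu^{\beta-\alpha}\delta^\alpha$.*

*Under (T$_\varepsilon$), properties (B$_\alpha$) and (I$_\alpha$) hold with $\alpha,K$ depending only on $n,L,\varepsilon,\gamma$. Conversely, (T$_\varepsilon$) holds for every $0<\varepsilon<\alpha_*$.*

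Section 6 recovers Hara's theorem as a special case. The following points are, to my knowledge, new.

1. Cylinders are replaced by the largest class of open sets on which (1.1), with nonnegative solutions for nonnegative data, can hold. This class has a purely metric description.
2. The loss of exponent and the hypothesis $R_\nu<\infty$ are both removed.
3. The range of $\beta\in(0,1)$ is exact for each individual pair $(A,\Omega)$. In particular, solvability always fails at $\beta=\alpha_*$ when $0<\alpha_*<1$.
4. The capacity condition implies the content condition. This is a parabolic counterpart of the self-improvement of uniformly fat sets [An, Le].

The implications (i)⇒(ii)⇒(iii) are essentially in [HHK]; we include short proofs. That (Cap) is independent of $A$ also follows from Lanconelli's comparison of Gaussian capacities, recalled in [JKL]. We do not characterize Hölder solvability when both a loss of exponent is allowed and no uniform estimate is required.

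## 2. Tools

### 2.1 Standard facts

We use the following facts; see [Li, Chapter VI] and [Ar].

**Chain rule.** If $u,v\in W(U)$, if $\mathcal Hu$ and $\mathcal Hv$ are Radon measures, and if $\Phi\in C^2$, then mollification gives
$$\mathcal H\Phi(u)=\Phi'(u)\mathcal Hu-\Phi''(u)A\nabla u\cdot\nabla u,\qquad \mathcal H(uv)=u\mathcal Hv+v\mathcal Hu-(A+A^T)\nabla u\cdot\nabla v.$$
Consequently, if $u\in W(U)$ and $\mathcal Hu\le0$ in $\{u>k\}$, then $(u-k)_+$ is a subsolution in $U$.

**Local estimates.** A nonnegative subsolution in $P(X,r)$ satisfies $v(X)^2\le Cr^{-n-2}\int_{P(X,r)}v^2$. The oscillation estimate in (I$_\alpha$) holds on all backward cylinders for some $\alpha=\alpha_1(n,L)>0$. If $\mathcal Hu=\nu+\operatorname{div}F$ in $Q(X,2r)$ and $m=\operatorname{osc}_{Q(X,2r)}u$, then
$$\int_{Q(X,r)}|\nabla u|^2\le C\Big(r^nm^2+m|\nu|(Q(X,2r))+\int_{Q(X,2r)}|F|^2\Big).\tag{2.1}$$
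Hence a locally bounded sequence of solutions has a subsequence converging locally uniformly to a solution.

If $F=0$ and $\nu$ has one sign, then also
$$|\nu|(Q(X,r))\le Cr^nm.\tag{2.2}$$
Indeed, as in [H2, Lemma 2.5], normalize so that $\nu\le0\le u\le m$. Testing with $u\eta^2$, for a cutoff $\eta$, gives $\int_{Q(X,3r/2)}|\nabla u|^2\le Cr^nm^2$. Testing with a cutoff alone then gives (2.2).

**Fundamental solution.** The kernel $\Gamma(X,Y)$ vanishes for $t_X\le t_Y$ and has two-sided Gaussian bounds for $t_X>t_Y$. In particular $\Gamma\le Cd^{-n}$. For $t_X>t_Y$, its integral in either spatial variable is $1$. Off the diagonal it is a solution in $X$ and an adjoint solution in $Y$.

The potential $\Gamma\mu=\int\Gamma(\cdot,Y)\,d\mu(Y)$ of a finite measure is a solution off $\operatorname{supp}\mu$. If $f$ is bounded with bounded support, then $\Gamma f\in W(\mathbb R^{n+1})$, $\mathcal H\Gamma f=f$, and $\Gamma f\to0$ at infinity. The function $\psi_{X,r}=\Gamma(r^{-2}1_{Q(X,2r)})$ satisfies, with $c_0=c_0(n,L)>0$,
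$$\psi_{X,r}\ge c_0\ \text{ on }\overline{Q(X,r)},\qquad \psi_{X,r}\le C\big(r/d(\cdot,X)\big)^n.\tag{2.3}$$

### 2.2 Geometry and the maximum principle

If $Z\in\partial\Omega$ is a limit of points $X_j\in\Omega$ with $t_{X_j}\ge t_Z$, then $Z$ is not a top point. So a segment along which time does not increase can leave $\Omega$ only through $\Sigma$. Therefore
$$\overline{Q(X,r)}\subset\Omega\quad(X\in\Omega,\ r<\delta(X)),\qquad P(Y,\delta(Y))\cap\{t>t_Y\}\subset\Omega^c\quad(Y\notin\Omega).\tag{2.4}$$

We also use the following *recentring* remark. If $U$ is open and $P$ is a ball of radius $r$, then $U\cap P$ is an increasing union of sets, each contained in some $Q(X_j,2r)$ with $X_j\in U\cap P$. To see this, let $t_{X_j}$ increase to the supremum of the times in $U\cap P$, and take the sets $U\cap P\cap\{t<t_{X_j}\}$.

**Lemma 2.1.** *Let $v$ be a subsolution in an open set $U$. Suppose $\limsup v(X_j)\le0$ whenever $X_j\in U$ tends to infinity, or tends to some $Z\in\partial U$ with $t_{X_j}\ge t_Z$. Then $v\le0$.*

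*Proof.* Otherwise $\{v>\epsilon\}$ is nonempty and bounded for some $\epsilon>0$. Let $\tau$ be the infimum of its times. For some $h>0$, the set $\{v\ge\epsilon,\ \tau\le t\le\tau+h\}$ stays away from $\partial U$; if not, we obtain a sequence violating the hypothesis, with $t_Z=\tau$.

Thus $z=(v-\epsilon)_+$, extended by zero, is a subsolution with bounded support in $\{t<\tau+h\}$. It vanishes for $t<\tau$, and $\int z\,dx$ is nonincreasing in time. Hence $z=0$ for $t<\tau+h$, contradicting the choice of $\tau$. ∎

### 2.3 Local potentials and penalization

**Lemma 2.2.** *Let $0<\beta\le1$ and $M=\|\nu\|_\beta+\|F\|_\beta<\infty$. Let $E\subset\Omega\cap\{\delta\ge\rho\}$ be a Borel set contained in a ball of radius $N\rho$. Then some $w\in W(\mathbb R^{n+1})$ satisfies*
$$\mathcal Hw=1_E\nu+\operatorname{div}(1_EF),\qquad |w|\le C_NM\rho^\beta.$$

*Proof.* Normalize $\rho=M=1$, and let constants depend on $N$. Replace the data by their restrictions to $E$. For every ball $P$ of radius $r$,
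$$|\nu|(P)\le C\min\{r,1\}^{n+\beta},\qquad\|F\|_{L^2(P)}\le C\min\{r,1\}^{n/2+\beta}.\tag{2.5}$$
For $r\le1/11$ this follows by recentring with $U=\Omega$, since $\delta\ge9r$ on any such ball that meets $E$. For larger $r$, cover $E$ by boundedly many small balls. Mollification preserves (2.5).

For smooth compactly supported data satisfying (2.5), put
$$w(X)=\Gamma(\nu+\operatorname{div}F)(X)=\int\Gamma(X,Y)\,d\nu(Y)-\int\nabla_y\Gamma(X,Y)\cdot F(Y)\,dY.$$
On the shell $r/2\le d(X,\cdot)<r$ we have $\Gamma\le Cr^{-n}$. By (2.1) for the adjoint operator, the $L^2$ norm of $\nabla_y\Gamma$ on the shell is at most $Cr^{-n/2}$. The shell therefore contributes at most $C\min\{r^\beta,r^{-n/2}\}$. Summing over dyadic shells gives $|w|\le C$.

Now let $r\le1$. Multiply $\nu$ and $F$ by a smooth cutoff that is supported in $P(X,r)$ and equals $1$ on $P(X,r/2)$. The same estimate, at scale $r$, bounds the resulting potential by $Cr^\beta$. The rest of $w$ is a bounded solution in $P(X,r/2)$. Hence
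$$\operatorname{osc}_{P(X,s)}w\le C\big(r^\beta+(s/r)^{\alpha_1}\big)\qquad(s\le r/8).$$

So the potentials of the mollified data are uniformly bounded and equicontinuous. Their gradients are bounded in $L^2_{\rm loc}$ by (2.1). A subsequential limit is the required function. ∎

We impose boundary values by the classical device of penalization.

**Lemma 2.3.** *Let $w\in W(\mathbb R^{n+1})$ with $|w|\le m$. Suppose that, on $\{d(\cdot,\Omega^c)<\rho\}$, $\mathcal Hw$ is a function $f$ with $|f|\le1$. For each integer $j>1/\rho$ there are $v_j\in W(\mathbb R^{n+1})$ and a bounded function $V_j\ge0$, with bounded support in $\{d(\cdot,\Omega^c)\le1/j\}$, such that*
$$v_j=w-\Gamma(V_jv_j),\qquad|v_j|\le2m,\qquad|v_j|\le1/j\ \text{ on }P(0,j)\setminus\Omega.$$

*Proof.* Let $U$ be the union of the balls $P(Y,1/j)$ with $Y\in P(0,j)\setminus\Omega$. Put $V=k1_U$, where $k>0$. If $U$ lies in a time interval of length $\ell$, then the $p$-th power of the operator $v\mapsto\Gamma(Vv)$ on bounded continuous functions has norm at most $(k\ell)^p/p!$. A Neumann series therefore solves $v=w-\Gamma(Vv)$.

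The function $z=v-w$ tends to zero at infinity and satisfies $\mathcal Hz=-Vv$. Where $\pm z>m$ we have $\pm v>0$. So $(\pm z-m)_+$ are subsolutions, and they vanish by Lemma 2.1. Thus $|v|\le2m$.

In each ball $P(Y,1/j)$ above, $\mathcal Hv+kv=f$. Testing with $v\eta^2$ gives $k\int_{P(Y,1/(2j))}v^2\le C(j,m)$. Since $(\pm v-1/k)_+$ are subsolutions in this ball,
$$|v(Y)|\le k^{-1}+C(j,m)k^{-1/2}.$$
Take $k$ large. ∎

## 3. Solvability for $\beta<\alpha_*$

In Lemma 3.1 and Proposition 3.2 we assume (B$_\alpha$) and $0<\beta<\alpha$.

**Lemma 3.1.** *Let $\tau\le\infty$. Let $v$ be a subsolution in $\Omega\cap\{t<\tau\}$ that vanishes on $\Sigma\cap\{t<\tau\}$ and satisfies $0\le v\le C(1+\delta^\beta)$. Then $v=0$.*

*Proof.* Given $Y$, choose $X$ with $t_Y<t_X<\tau$. For large $R$, property (B$_\alpha$) on $Q(X,R)$ gives $v(Y)\le CR^\beta(\delta(Y)/R)^\alpha$. Let $R\to\infty$. ∎

**Proposition 3.2.** *Let $M=\|\nu\|_\beta+\|F\|_\beta<\infty$, and suppose the data vanish on $\{\delta>R\}$, where $0<R\le\infty$. Then some $u\in W(\Omega)$ satisfies*
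$$\mathcal Hu=\nu+\operatorname{div}F,\qquad|u|\le CM\min\{\delta,R\}^\beta.$$

*Proof.* We sum over dyadic boundary layers, a decomposition also used in [H2, §7]. In Steps 1 and 2 the data are restricted to a Borel set $E\subset\{\rho\le\delta<2\rho\}$ whose closure is compact in $\Omega$.

*Step 1: existence for one layer.* Apply Lemma 2.3 to the potential given by Lemma 2.2. The functions $v_j-w$ are uniformly bounded solutions in $\{d(\cdot,\Omega^c)>1/j\}$. So a subsequence of $v_j$ converges locally uniformly in $\Omega$ to a bounded $u\in W(\Omega)$ with $\mathcal Hu=\mathcal Hw$.

Given $Z\in\Sigma$, choose $Q(X,r)$ disjoint from $\overline E$ with $Z\in Q(X,r/2)$. For large $j$, the functions $(\pm v_j-1/j)_+$ are subsolutions in this cylinder and vanish on its intersection with $\Sigma$. Applying (B$_\alpha$) and letting $j\to\infty$ shows that $u$ vanishes at $Z$.

*Step 2: the estimate for one layer.* Put $m=\sup|u|$, and fix $N\ge1$ with $K(3/N)^\alpha\le1/2$. Let $X\in\Omega$ with $\delta(X)\le3\rho$, and put $X'=X+(0,\rho^2/100)$.

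Let $w'$ be the potential of the data on $E\cap Q(X',N\rho)$. By Lemma 2.2, $|w'|\le m_1:=C_NM\rho^\beta$. In $\Omega\cap Q(X',N\rho)$, the functions $(\pm(u-w')-m_1)_+$ are subsolutions, are at most $m$, and vanish on $\Sigma$. So (B$_\alpha$) gives
$$|u(X)|\le2m_1+m/2.$$

Since $u$ is a solution where $\delta>2\rho$, it follows that $(\pm u-2m_1-m/2)_+$ are subsolutions in $\Omega$. They vanish by Lemma 3.1. Hence $m\le4m_1$.

If $\delta(X)\le\rho/2$, then $Q(X',\rho/4)$ misses $\overline E$, and $X\in Q(X',\rho/8)$. Applying (B$_\alpha$) to $u_\pm$ in this cylinder, we conclude that
$$|u|\le CM\rho^\beta\min\{1,\delta/\rho\}^\alpha\quad\text{in }\Omega.$$

*Step 3: summation.* Let $E_i$ be increasing compact sets whose interiors exhaust $\Omega$. Add the solutions for the finitely many nonempty sets $E_i\cap\{2^k\le\delta<2^{k+1}\}$ with $2^k\le R$. Since $0<\beta<\alpha$, the sum $u_i$ satisfies
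$$|u_i|\le CM\sum_{2^k\le R}2^{k\beta}\min\{1,2^{-k}\delta\}^\alpha\le CM\min\{\delta,R\}^\beta.$$
For $l\ge i$, the difference $u_l-u_i$ is a solution in the interior of $E_i$. A diagonal subsequence therefore converges to the required $u$. ∎

**Proof of Theorem 1, (a)⇒(b).** Fix $\alpha\in(\beta,\alpha_*)$. First let $g=0$, and take $u$ from Proposition 3.2.

For $X\in\Omega$ and $r\le\delta(X)/2$, put $\omega(r)=\operatorname{osc}_{Q(X,r)}u$. Subtract from $u$ the potential of Lemma 2.2 with $E=Q(X,r)$ and $\rho=r$. Then (I$_\alpha$) gives
$$\omega(\theta r)\le K\theta^\alpha\omega(r)+CMr^\beta\qquad(0<\theta<1).$$
Fix $\theta$ with $K\theta^\alpha\le\theta^\beta/2$. Since $\omega(\delta(X)/2)\le CM\delta(X)^\beta$, iteration yields $\omega(r)\le CMr^\beta$.

This gives $|u(X)-u(Y)|\le CMd(X,Y)^\beta$ when $t_Y\le t_X$ and $d(X,Y)\le\delta(X)/2$. If $d(X,Y)>\delta(X)/2$, then $\delta(X),\delta(Y)\le3d(X,Y)$, and we use $|u|\le CM\delta^\beta$. Thus $[u]_\beta\le CM$, and $u$ extends to $\overline\Omega$ with $u|_\Sigma=0$.

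For general $g$, let $g_0(X)=\inf_{Z\in\Sigma}\{g(Z)+[g]_\beta d(X,Z)^\beta\}$. This extends $g$ with the same seminorm. Let $\phi_r$ be a standard parabolically scaled mollifier supported in $P(0,r)$. Put $\tilde g(X)=(g_0*\phi_{\delta(X)})(X)$ off $\Sigma$, and $\tilde g=g$ on $\Sigma$.

We have $|\nabla\delta|\le1$, and $|\partial_t\delta|\le1/(2\delta)$ because $\delta^2$ is $1$-Lipschitz in $t$. The usual mollifier bounds then give
$$|\tilde g-g_0|+\delta|\nabla\tilde g|+\delta^2|\partial_t\tilde g|\le C[g]_\beta\delta^\beta.$$
The two cases used above yield $[\tilde g]_\beta\le C[g]_\beta$. Also $\|\partial_t\tilde g\|_\beta+\|A\nabla\tilde g\|_\beta\le C[g]_\beta$. So we add to $\tilde g$ the zero-boundary solution for the data $\nu-\partial_t\tilde g$ and $F+A\nabla\tilde g$.

Uniqueness and positivity follow from Lemma 3.1. The bound $[u]_\beta\ge c\|\nu\|_\beta$ follows from (2.2). ∎

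The implication (b)⇒(c) is immediate.

## 4. Solvability forces $\beta<\alpha_*$

We must obtain both (B$_\alpha$) and (I$_\alpha$) with an exponent strictly larger than $\beta$. At the boundary, the gain comes from a strong barrier in the sense of Ancona [An].

**Proposition 4.1.** *Let $0<\beta<1$. Suppose that $S\in W(\Omega)$ satisfies $0\le S\le C_0\delta^\beta$ and $\mathcal HS\ge\delta^{\beta-2}$. Then (B$_\alpha$) holds for some $\alpha>\beta$.*

*Proof.* For $Y\in\Omega$ put $Q_Y=Q(Y,\delta(Y)/2)$. Let $z\in C(\overline{Q_Y})$ be a subsolution with $z\le S$ in $Q_Y$.

By (2.3), we can choose $r=\theta\delta(Y)$, with $\theta=\theta(n,L)$, so that $\psi_{Y,r}\le c_0/2$ on the bottom and sides of $Q_Y$. We have $\mathcal H(S-z)\ge\frac14\delta(Y)^{\beta-2}$ in $Q_Y$. Lemma 2.1 therefore gives
$$S-z\ge\tfrac14\delta(Y)^{\beta-2}r^2(\psi_{Y,r}-c_0/2)\quad\text{in }Q_Y.$$
Thus $S(Y)-z(Y)\ge c_1\delta(Y)^\beta$. Taking $z=0$ gives $S\ge c_1\delta^\beta$. By homogeneity, with $q=1-c_1/C_0<1$, every subsolution $z\in C(\overline{Q_Y})$ satisfies
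$$z\le\lambda S\ \text{ in }Q_Y\quad\Longrightarrow\quad z(Y)\le q\lambda S(Y)\qquad(\lambda>0).\tag{4.1}$$
Choose $\alpha\in(\beta,1)$ and $\kappa\in(0,1)$ such that
$$q':=q\,(3/2)^{\alpha-\beta}(1-\kappa)^{-1}<1.$$

Let $v$ and $Q(X,R)$ be as in (B$_\alpha$). Take $Q'=Q(X',R')$ with closure in $Q(X,R)$, and take $\epsilon>0$. On $\Omega\cap Q'$ put
$$z=(v-\epsilon)_+,\qquad\rho(Y)=\min\{R'-|y-x'|,\ (t_Y-t_{X'}+R'^2)^{1/2}\},\qquad\omega=\delta^{\alpha-\beta}\rho^{-\alpha}.$$
By compactness, $z=0$ wherever $\delta$ is sufficiently small. Hence $M=\sup z/(\omega S)$ is finite. Let $Y\in\Omega\cap Q'$.

- If $\delta(Y)\ge\kappa\rho(Y)$, then $z(Y)/(\omega S)(Y)\le(c_1\kappa)^{-1}$.
- If $\delta(Y)<\kappa\rho(Y)$, then $\overline{Q_Y}\subset\Omega\cap Q'$, and $\omega\le(3/2)^{\alpha-\beta}(1-\kappa)^{-1}\omega(Y)$ on $Q_Y$. So (4.1) gives $z(Y)/(\omega S)(Y)\le q'M$.

It follows that $M\le(c_1\kappa)^{-1}$, and so $z\le C(\delta/\rho)^\alpha$. Let $\epsilon\to0$ and let $Q'$ exhaust $Q(X,R)$. In the limit $\rho\ge R/2$ on $Q(X,R/2)$, which proves (B$_\alpha$). ∎

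**Proof of Theorem 1, (c)⇒(a).**

*Step 1: the boundary exponent and a uniform estimate.* The function $\delta^{\beta-2}$ has finite norm $\|\cdot\|_\beta$. So (c) and Proposition 4.1 give (B$_\alpha$) for some $\alpha>\beta$.

Let $\mathcal M$ be the space of $f\in L^1_{\rm loc}(\Omega)$ with $\|f\|_\beta<\infty$. It is a Banach space, because Cauchy sequences converge in $L^1_{\rm loc}$ and the norm is lower semicontinuous under that convergence.

By Proposition 3.2 and Lemma 3.1, there is a linear solution operator $G$ on $\mathcal M$ with $|Gf|\le C\|f\|_\beta\delta^\beta$. Applying (c) to $f_\pm$ and using Lemma 3.1 shows that $[Gf]_\beta<\infty$. The uniform boundedness principle, applied to the functionals $f\mapsto(Gf(X)-Gf(Y))/d(X,Y)^\beta$, now gives
$$[Gf]_\beta\le C\|f\|_\beta.\tag{4.2}$$

*Step 2: cutoffs adapted to $A$.* Let $X\in\Omega$ and $R\le\delta(X)$, and let $h$ be a bounded solution in $Q(X,R)$. It has a limit at $X$, which we subtract. Put
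$$r_k=\theta^kR,\qquad Q_k=Q(X,r_k),\qquad m_k=\sup_{Q_k}|h|,\qquad a_k=m_kr_k^{-\beta}.$$
Here $\theta=\theta(n,L)\le1/100$ is so small that $\psi_k:=\psi_{X,r_{k+1}}\le c_0/4$ outside $P(X,r_k/8)$. In particular $\psi_k\le c_0/4$ on $\Sigma$.

Let $g_k=r_{k+1}^{-2}1_{Q(X,2r_{k+1})}$ and $w_k=Gg_k$. Since $\|g_k\|_\beta\le Cr_k^{-\beta}$, Lemma 3.1 and (4.2) give
$$\psi_k-c_0/4\le w_k\le\psi_k,\qquad[w_k]_\beta\le Cr_k^{-\beta}.$$
Fix a smooth function $\Phi$ equal to $0$ on $(-\infty,c_0/3]$ and to $1$ on $[2c_0/3,\infty)$. In $\Omega^-=\Omega\cap\{t<t_X\}$, the function $\eta_k=\Phi(w_k)$ equals $1$ on $Q_{k+1}$ and vanishes outside $Q(X,r_k/8)$.

Extend $\eta_kh$ by zero to $\Omega^-$. By the chain rule,
$$f_k:=\mathcal H(\eta_kh)=h\Phi'(w_k)g_k-h\Phi''(w_k)A\nabla w_k\cdot\nabla w_k-\Phi'(w_k)(A+A^T)\nabla h\cdot\nabla w_k.$$
This function vanishes outside $E_k=Q(X,r_k/8)\setminus Q_{k+1}$. Extend it by zero.

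For $Y\in Q(X,r_k/8)$ and $s\le r_k/4$ we have $Q(Y,2s)\subset Q_k$. So (2.1) gives
$$\int_{Q(Y,s)}|\nabla h|^2\le Cs^nm_k^2,\qquad\int_{Q(Y,s)}|\nabla w_k|^2\le Cs^n(s/r_k)^{2\beta}.$$
By the Cauchy–Schwarz inequality, $\int_{Q(Y,s)}|f_k|\le Ca_ks^{n+\beta}$. Recentring extends this to all balls of radius $s\le r_k/8$, including $P(X,r_k/8)$, which contains $E_k$. Hence, for every ball $P$ of any radius $s$,
$$\int_P|f_k|\le Ca_k\min\{s,r_k\}^{n+\beta}.\tag{4.3}$$

*Step 3: the interior exponent.* We adapt Perron's argument, from the stability theory of differential equations, that bounded responses to bounded inputs force exponential decay.

Let $N\ge1$ with $m_N>0$, and put
$$f=\sum_{k=0}^{N-1}f_k/a_k,\qquad s_N=\sum_{k=0}^{N-1}1/a_k.$$
For $k<l$ we have $d(E_k,E_l)\ge\frac78r_l$. So a ball of radius $s$ meets at most one $E_k$ with $r_k>3s$. For the remaining indices, (4.3) gives a geometric series. Therefore $\|f\|_\beta\le C$, independently of $N$, $h$, $X$ and $R$.

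By Lemma 3.1 with $\tau=t_X$, we have $Gf=\sum_{k<N}\eta_kh/a_k$ in $\Omega^-$. On $Q_N$ this function equals $s_Nh$, which tends to $0$ at $X$. Hence (4.2) gives
$$s_Na_N\le C_2.$$
The same inequality holds at all smaller positive indices. Thus $s_{k+1}=s_k+1/a_k\ge(1+1/C_2)s_k$ for $1\le k<N$. Since $s_1=1/a_0$, we obtain
$$m_N\le C_2(1+1/C_2)^{1-N}\theta^{N\beta}m_0.$$
This is trivially true if $m_N=0$. Finally, $m_0\le\operatorname{osc}_{Q_0}h$ and $\operatorname{osc}_{Q_N}h\le2m_N$. So (I$_\alpha$) holds for some $\alpha>\beta$. Together with Step 1, this gives $\alpha_*>\beta$. ∎

## 5. Proof of Theorem 2

### (i)⇒(ii)

We use Frostman's lemma [Ma, Theorem 8.8], whose proof applies unchanged to parabolic dyadic cubes. It gives a measure $\mu$ on $\overline{Q(Z,r)}\setminus\Omega$ with mass at least $c\gamma r^{n+\varepsilon}$ and with $\mu(P(Y,s))\le s^{n+\varepsilon}$ for all $Y$ and $s$.

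The part with $t>t_Z-a^2r^2$ is covered by $Ca^{-n}$ balls of radius $2ar$. Its mass is therefore at most $Ca^\varepsilon r^{n+\varepsilon}$. Choose $a$ so that this is at most half the total mass, and discard that part. Summation over dyadic shells gives $\Gamma\mu\le Cr^\varepsilon$. Dividing $\mu$ by $Cr^\varepsilon$ proves (Cap).

### (ii)⇒(iii)

Since (I$_{\alpha_1}$) always holds, it suffices to prove (B$_\alpha$) for some $\alpha>0$. Let $v$ and $Q(X,R)$ be as in (B$_\alpha$), and let $Y\in\Omega\cap Q(X,R/2)$. We may assume $\delta(Y)<R/8$. Let $Z\in\Sigma$ be nearest to $Y$. Then $\overline{P(Z,R/4)}\cap\{t<t_X\}\subset Q(X,R)$.

For $r\le R/4$, let $m(r)$ be the supremum of $v$ on $U_r=\Omega\cap P(Z,r)\cap\{t<t_X\}$, with $m(r)=0$ if $U_r$ is empty.

By (Cap), the set appearing there carries a measure $\mu$ of mass $br^n/2$ with $w=\Gamma\mu\le1$. The function $w$ is a solution in $\Omega$. The Gaussian bounds give $\kappa\in(0,1/2]$ and $N\ge4$, depending only on $n,L,a,b$, such that
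$$w\ge2\kappa\ \text{ on }P(Z,ar/2),\qquad w\le\kappa\ \text{ outside }P(Z,Nr/2).$$
If $Nr\le R/4$, Lemma 2.1 gives $v\le m(Nr)(1+\kappa-w)$ in $U_{Nr}$. Indeed, the boundary points relevant to that lemma lie on $\Sigma\cap Q(X,R)$ or on $\partial P(Z,Nr)$. Hence
$$m(ar/2)\le(1-\kappa)m(Nr).$$
Iteration gives $v(Y)\le m(2\delta(Y))\le K(\delta(Y)/R)^\alpha$, with the stated dependence of constants.

### (iii)⇒(iv)

Apply Theorem 1 with any $\alpha=\beta<\alpha_*$.

### (iv)⇒(i)

We prove (T$_\alpha$), with $\alpha$ as in (iv). Combined with the preceding implication, this also proves the last assertion of Theorem 2.

As in the elliptic theory, the idea is that Hölder decay of a potential gives a Frostman bound for its measure. Two additional steps are needed here. The mass must be located strictly in the past, and any mass on flat tops of $\Omega$ must be redistributed.

Fix $Z\in\Sigma$ and $R>0$. The datum $\nu=R^{-2}1_{\Omega\cap Q(Z,R)}$ has $\|\nu\|_\beta\le CR^{-\beta}$ and $R_\nu\le R$. So (iv) supplies $S\in W(\Omega)$ with
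$$\mathcal HS=\nu,\qquad0\le S\le C(\delta/R)^\alpha.$$
If $\nu=0$, take $S=0$. Translate and rescale so that $Z=0$ and $R=1$. All constants below are independent of the original $Z$ and $R$.

*Step 1: a measure on $\Omega^c$.* Let $f=1_{Q(0,1)}$ and $w=\Gamma f$, and take $v_j,V_j$ from Lemma 2.3. The function $(v_j)_-$ is a subsolution tending to zero at infinity, so $v_j\ge0$. Thus
$$\mu_j:=V_jv_j\,dX\ge0,\qquad\Gamma\mu_j=w-v_j\le\Gamma f.$$
Integrating over a late time slice shows that $\mu_j$ has mass at most $|Q(0,1)|$.

Since $v_j\le w$ and $w\to0$ at infinity, Lemma 2.3 gives $\epsilon_j:=\sup_{\Omega^c}v_j\to0$. Lemma 2.1, applied in $\Omega$ to the subsolution $v_j-\epsilon_j-S$, now gives
$$0\le v_j\le\epsilon_j+C\delta^\alpha\quad\text{on }\mathbb R^{n+1}.\tag{5.1}$$

We have $\mathcal H(v_j-t)\le-\mu_j$. For $Z'\in\Sigma$ and $r\le1$, apply (2.2) on $Q(Z'+(0,r^2),2r)\supset P(Z',r)$. With (5.1), this gives
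$$\mu_j(P(Z',r))\le Cr^n(\epsilon_j+r^\alpha).$$
Pass to a subsequence converging vaguely to a measure $\mu$. It is supported in $\Omega^c$, and
$$\mu(P(Z',r))\le Cr^{n+\alpha}\qquad(Z'\in\Sigma,\ r>0).\tag{5.2}$$
For $r>1$ this follows from the bound on the total mass.

*Step 2: mass strictly in the past.* By (2.3), $w\ge c_0/4$ on $Q(0,1/2)$. By (5.1), we can fix $\sigma\in(0,1/4)$ such that, for large $j$,
$$\Gamma\mu_j\ge c_0/8\quad\text{on }Q^*=Q((0,-\sigma^2),\sigma).$$
The averaged kernel $Y\mapsto|Q^*|^{-1}\int_{Q^*}\Gamma(X,Y)\,dX$ has three properties:

- it is at most $C\sigma^{-n}$ everywhere;
- it vanishes for $t_Y\ge-\sigma^2$;
- it is at most $CN^{-n}$ outside $P(0,N)$, for $N\ge2$.

Fix $N$ so large that the exterior of $P(0,N)$ contributes at most $c_0/16$ to the average of $\Gamma\mu_j$ over $Q^*$. Then the compact set
$$E=\overline{P(0,N)}\cap\{t\le-\sigma^2\}$$
satisfies $\mu_j(E)\ge c$ for large $j$. Hence $\mu(E)\ge c$.

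*Step 3: redistribution.* Estimate (5.2) concerns only balls centred on $\Sigma$. We modify $\mu$ to obtain it for all balls.

Put $\kappa=\sigma/(2N)$. For $Y\in E\cap\Sigma$, let $\lambda_Y$ be the unit mass at $Y$. For $Y\in E\setminus(\Omega\cup\Sigma)$, let $\lambda_Y$ be normalized Lebesgue measure on $P(Y,\kappa\delta(Y))\cap\{t>t_Y\}$. Since $\kappa\delta(Y)\le\sigma/2$, (2.4) shows that each $\lambda_Y$ is carried by $Q(0,2N)\setminus\Omega$. The same is then true of
$$\lambda=\int_E\lambda_Y\,d\mu(Y),$$
which has mass at least $c$.

Let $P=P(X,r)$ be any ball, and let $Z'\in\Sigma$ be nearest to $X$. If $\lambda_Y(P)>0$, then $d(X,Y)\le r+\kappa\delta(Y)$. Since $\delta(Y)\le d(Y,Z')$, it follows that $d(Y,Z')<2(r+\delta(X))$.

If $r\ge\delta(X)/2$, then (5.2) gives
$$\lambda(P)\le\mu(P(Z',6r))\le Cr^{n+\alpha}.$$
If $r<\delta(X)/2$, then every such $Y$ lies in $P(Z',3\delta(X))$ and has $\delta(Y)\ge\delta(X)/4$. Hence
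$$\lambda(P)\le C\big(r/\delta(X)\big)^{n+2}\delta(X)^{n+\alpha}\le Cr^{n+\alpha}.$$

Every cover of $Q(0,2N)\setminus\Omega$ by balls therefore has $\sum r_i^{n+\alpha}\ge c$. Undoing the scaling gives (T$_\alpha$) at $Z$ with radius $2NR$. Since $Z$ and $R$ were arbitrary, Theorem 2 is proved. ∎

## 6. Cylinders and examples

**Hara's theorem.** Let $n\ge2$ and $\Omega=D\times(0,T)$. The CDC says that
$$\operatorname{cap}\big(\overline{B(\xi,r)}\setminus D,\ B(\xi,2r)\big)\ge cr^{n-2}\qquad(\xi\in\partial D,\ r>0).$$
We check (Cap) with $a=1/2$. At an initial point the whole box in (Cap) lies in $\Omega^c$, and the measure $cr^{-2}dX$ on it suffices.

At a lateral point $(\xi,t_Z)$, let $m$ be the equilibrium measure of the condenser above. Its mass is comparable to $r^{n-2}$, and its Green potential in $B(\xi,2r)$ is at most $1$. Put $\mu=m\otimes dt$ on the time interval $[t_Z-r^2,t_Z-r^2/4]$.

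The time integral of the Gaussian upper bound is at most $C|x-y|^{2-n}$ if $n\ge3$, and at most $C(1+\log^+(r/|x-y|))$ if $n=2$. For $y\in\overline{B(\xi,r)}$, this is bounded by a multiple of the Green function when $|x-\xi|<3r/2$, and by $Cr^{2-n}$ otherwise. Thus $\Gamma\mu\le C$, and (Cap) holds. By Theorem 2, $\alpha_*>0$.

Now let $0<\beta\le1$ and $R_\nu<\infty$. An admissible cylinder meeting $\operatorname{supp}\nu$ has radius at most $R_\nu$. Hence $\|\nu\|_\alpha\le\|\nu\|_\beta R_\nu^{\beta-\alpha}$ for $\alpha\le\beta$. Theorem 1 therefore gives (1.1) with $\alpha'=\alpha$, for every positive $\alpha\le\beta$ with $\alpha<\alpha_*$. Lemma 3.1 gives uniqueness among bounded continuous solutions.

**Moving slits.** Condition (T$_\varepsilon$) is invariant under bijections of $\mathbb R^{n+1}$ that preserve time and are bi-Lipschitz for $d$. So it holds for
$$\Omega=\{(x+p(t),t):x\in D,\ 0<t<T\}$$
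whenever $D$ satisfies the CDC and $p:\mathbb R\to\mathbb R^n$ is $\frac12$-Hölder. If $D$ is a slit disc and $p$ is nonconstant on $(0,T)$, this domain is covered by neither [H2] nor [CDK].

**An explicit threshold.** Let $A=I$ and $\Omega=D\times\mathbb R$, where $D$ is the plane sector $\{0<\vartheta<\pi/\lambda\}$ and $\frac12<\lambda<1$. Put $s=\sin\lambda\vartheta$, so that $\delta$ is comparable to $|x|s$. The solution $|x|^\lambda s$ shows that $\alpha_*\le\lambda$.

For $0<\beta<\lambda$, the function $S=|x|^\beta(s^\beta+Ns)$ satisfies $S\le C\delta^\beta$ and
$$-\Delta S=|x|^{\beta-2}\big\{\beta(1-\beta)\lambda^2s^{\beta-2}-\beta^2(1-\lambda^2)s^\beta+N(\lambda^2-\beta^2)s\big\}\ge c\,\delta^{\beta-2}$$
when $N$ is large. Since (I$_1$) holds for the heat equation, Proposition 4.1 gives $\alpha_*=\lambda$. So Theorem 1(b) holds precisely for $\beta<\lambda$.
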